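\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfB}{\mathsf{B}}

\title[Russell's partitions at every level]{Lattice paths and Russell's colored partitions at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russell found two Rogers--Ramanujan type identities for three-colored partitions, and Chern obtained generating functions for these partitions that record each color. We show that both results are the case $\ell=3$ of a family with any number $\ell$ of colors. A bijection gives an $\ell$-variable generating function, also when the largest part is bounded. It leads to a partition identity for every principally specialized standard character of $A_1^{(1)}$, and extends a conjecture of Russell, proved by Chern, to all levels. Our variables count marks, which agree with the colors when $\ell=3$. We also classify the gap matrices whose color-counting series has the shape of Chern's sum, and deduce that for $\ell\ge4$ no gap matrix has our series as its color-counting series.
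\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{colored partition} $\lambda$ is a finite sequence of positive integers $\lambda_1<\cdots<\lambda_n$, its \emph{parts}, together with a \emph{color} $u_i$ for each part. The sum of the parts is $|\lambda|$. We write $\NN=\{0,1,2,\ldots\}$ and $(A;q)_n=(1-A)(1-Aq)\cdots(1-Aq^{n-1})$, and abbreviate $(A;q)_n(B;q)_n$ to $(A,B;q)_n$. For a statement $P$, the symbol $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

Three-colored partitions with gap conditions are central to the work of Alladi and Gordon~\cite{AG}. Russell~\cite{Rus} discovered a new set $\Lambda$ of this kind. Its colors are green, blue and red, and consecutive parts differ by at least the entry of
\begin{equation}\label{eq:matrix}
\begin{array}{c|ccc}
&\sfG&\sfB&\sfR\\\hline
\sfG&1&2&3\\
\sfB&2&1&2\\
\sfR&1&2&3
\end{array}
\end{equation}
whose row is the color of the smaller part. With computer assistance, he proved that the members of $\Lambda$ avoiding $1_\sfR$, and those avoiding $1_\sfR$, $2_\sfR$ and $1_\sfB$, are generated respectively by
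\begin{equation}\label{eq:Russell}
\frac{(-q;q)_\infty}{(q,q^4;q^5)_\infty}\qquad\text{and}\qquad\frac{(-q;q)_\infty}{(q^2,q^3;q^5)_\infty}.
\end{equation}
Chern~\cite[Theorem~1.1]{Che} then used linked partition ideals to count the parts of each color. For four initial conditions, he expressed the generating function through
\begin{equation}\label{eq:Chern}
\mathcal{T}(y_\sfR,y_\sfG,y_\sfB)=\sum_{n_\sfR,n_\sfG,n_\sfB\ge0}q^{\binom{n}{2}+2\binom{n_\sfR}{2}}(-q;q)_n\prod_{u}\frac{y_u^{n_u}}{(q^2;q^2)_{n_u}},
\end{equation}
where $n=n_\sfR+n_\sfG+n_\sfB$.

We extend these results to any number $\ell\ge1$ of colors. Put $L=\ell-1$, take the colors $0,1,\ldots,L$, and call $L$ \emph{red}. Let $\bar u=u$ for $u<L$, and let $\bar L=0$. For a nonempty set $S$ of colors, put $d_S(u)=\min_{v\in S}|u-v|$. We define $\Lambda_\ell(S)$ to be the set of colored partitions, including the empty one, such that
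\begin{equation}\label{eq:def}
\lambda_1>d_S(u_1),\qquad \lambda_i-\lambda_{i-1}>|u_i-\bar u_{i-1}|\quad(i\ge2).
\end{equation}
For $\ell=3$ and $(\sfG,\sfB,\sfR)=(0,1,2)$, the second condition is \eqref{eq:matrix}. Chern's four sets correspond to $S=\{0,1,2\}$, $\{0,1\}$, $\{0\}$ and $\{1\}$.

In Definition~\ref{def:marks} we attach to each part $\lambda_i$ a \emph{mark} $c_i\in\{0,\ldots,L\}$, by repeatedly extracting the peaks of a lattice path. \emph{For $\ell=3$, the mark of a part is its color.} Write
\[
\GF_S=\sum_{\lambda\in\Lambda_\ell(S)}q^{|\lambda|}\prod_i y_{c_i}.
\]
Call a set of colors $S=\{a,a+2,\ldots,b\}$ \emph{admissible} if $a+b\le\ell$. For such a set, put
\begin{equation}\label{eq:E}
E_j=\max\bigl(0,j-\tfrac{b-a}{2}\bigr)+\max\bigl(0,j-\tfrac{a+b}{2}\bigr),
\end{equation}
and let $\beta_c$ be the least integer greater than $E_{\lfloor c/2\rfloor}$ with $\beta_c\equiv a+c+1\pmod 2$. For $\bn=(n_0,\ldots,n_L)\in\NN^\ell$, put
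\begin{gather*}
N_j=\sum_{c\ge2j}n_c,\qquad Q(\bn)=\binom{N_0}{2}+2\sum_{j\ge1}\binom{N_j}{2},\\
T_S(\bn)=q^{Q(\bn)}(-q;q)_{N_0}\prod_{c=0}^{L}\frac{(y_cq^{\beta_c})^{n_c}}{(q^2;q^2)_{n_c}}.
\end{gather*}

\begin{theorem}\label{th:main}
Let $\ell\ge1$. For every admissible $S$,
\begin{equation}\label{eq:main1}
\GF_S=\sum_{\bn\in\NN^\ell}T_S(\bn).
\end{equation}
If $I$ is an interval of at least two colors with $\min I+\max I\le L$, and $S_0$ and $S_1$ are the sets of its even and odd elements, then
\begin{equation}\label{eq:main2}
\GF_I=\sum_{\bn\in\NN^\ell}\frac{T_{S_0}(\bn)+T_{S_1}(\bn)}{1+q^{N_0}}.
\end{equation}
\end{theorem}

The case $\ell=3$ contains Chern's theorem, as we check in Section~\ref{sec:GF}. The remaining intervals and progressions of difference $2$ reduce to those above by a recoloring (Lemma~\ref{le:reflect}). The proof is bijective. It also allows a bound on the largest part (Theorem~\ref{th:finite}), which refines Chern's theorem already for three colors.

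Our first application places \eqref{eq:Russell} in an infinite family. For $0\le a\le\ell$, let $I_a=\{a-1,a\}\cap\{0,\ldots,L\}$.

\begin{theorem}\label{th:product}
For all $\ell\ge1$ and $0\le a\le\ell$,
\begin{equation}\label{eq:product}
\sum_{\lambda\in\Lambda_\ell(I_a)}q^{|\lambda|}=\frac{(-q;q)_\infty\,(q^{a+1},q^{\ell+1-a},q^{\ell+2};q^{\ell+2})_\infty}{(q;q)_\infty}.
\end{equation}
\end{theorem}

These products are the principally specialized characters of all the standard $A_1^{(1)}$-modules of level $\ell$; see \cite[Section~2]{KR}. Russell's identities are the cases $\ell=3$ and $a=1,0$.

The second application refines \eqref{eq:product}. Put $w(\lambda)=\sum_i(1+\lfloor c_i/2\rfloor)$. For $\ell=3$, this is the number of parts with red parts counted twice.

\begin{theorem}\label{th:conj}
Let $m=\lfloor\ell/2\rfloor$ and $0\le a\le m$. If $\ell$ is odd, then
\begin{equation}\label{eq:conj}
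\sum_{\lambda\in\Lambda_\ell(I_a)}y^{w(\lambda)}q^{|\lambda|}=(-yq;q)_\infty\sum_{M_1\ge\cdots\ge M_m\ge0}\ \prod_{j=1}^m\frac{y^{M_j}q^{M_j^2+\chi(j>a)M_j}}{(q;q)_{M_j-M_{j+1}}},
\end{equation}
where $M_{m+1}=0$. If $\ell$ is even, the same holds with the summand on the right divided by $(-yq;q)_{M_m}$.
\end{theorem}

For $\ell=3$ and $a=1$, this is \cite[Conjecture~3]{Rus}, with its right side evaluated as in \cite[Section~3.1]{Rus}. That case was proved in \cite[Theorem~1.2]{Che}.

For $\ell\ge4$ the marks differ from the colors, and one would like to know whether a gap matrix can do without them. Let $C$ be a finite set of colors, and let $g\colon C^2\to\ZZ_{>0}$ and $s\colon C\to\ZZ_{>0}$. Denote by $\Lambda(g,s)$ the set of colored partitions with $\lambda_1\ge s(u_1)$ and $\lambda_i-\lambda_{i-1}\ge g(u_{i-1},u_i)$. Its \emph{color-counting series} is $\sum_\lambda q^{|\lambda|}\prod_iy_{u_i}$.

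\begin{theorem}\label{th:class}
Let $d\ge1$. The color-counting series of $\Lambda(g,s)$ has the form
\begin{equation}\label{eq:shape}
\sum_{\bn\in\NN^C}q^{\sum_uA_{uu}\binom{n_u}{2}+\frac12\sum_{u\ne v}A_{uv}n_un_v}\,\frac{(q^d;q^d)_n}{(q;q)_n}\prod_{u\in C}\frac{(y_uq^{\gamma_u})^{n_u}}{(q^d;q^d)_{n_u}},
\end{equation}
with $n=\sum_un_u$, a symmetric integer matrix $A$ and integers $\gamma_u$, if and only if there are a total order $\prec$ on $C$, a subset $F\subseteq C$ and an integer $\kappa$ such that
\begin{equation}\label{eq:gap}
g(u,v)=\kappa+s(v)-s(u)+d\,\chi(v\prec u\text{ or }u=v\in F).
\end{equation}
In that case $\gamma=s$ and $A_{uv}=\kappa+d\,\chi(u=v\in F)$.
\end{theorem}

The Alladi--Gordon sum \cite[eq.~(1.1)]{Che} is an instance with $d=1$, and \eqref{eq:Chern} arises with $d=2$. For $\ell\ge4$, it follows that \eqref{eq:main1} is not the color-counting series of any $\Lambda(g,s)$, and that the original colors of $\Lambda_\ell(S)$ are not counted by any sum \eqref{eq:shape}. We do not give a formula of another shape for those colors. However, \eqref{eq:main1} is the color-counting series of an explicit set of partitions once conditions on nonadjacent parts are allowed (Proposition~\ref{pr:recolor}).

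The products \eqref{eq:product} have several earlier interpretations. The closest is due to Dousse, Hardiman and Konan~\cite{DHK}, who use $\ell+1$ colors and require consecutive parts to differ by exactly $|u-v|$. Others use tight cylindric partitions~\cite{FW,KR} and Kleshchev multipartitions~\cite{CLSXY}. Our Lemma~\ref{le:peel} is a variant of the Foda--Welsh correspondence~\cite{FW} between two-rowed cylindric partitions and decorated Bressoud paths~\cite{Bre2}. The additional features here are the red color and the wider class of initial conditions. The ``if'' part of Theorem~\ref{th:class} is MacMahon's argument for the major index~\cite{Mac}. Related classifications appear in \cite{FZ,Kas}, and for $d=1$ the matrices $A$ resemble those of the almost regular quivers in~\cite{DFR}.

Sections~\ref{sec:cores} and~\ref{sec:peaks} construct the bijection, and Section~\ref{sec:GF} reads off the generating functions. Theorems~\ref{th:product} and~\ref{th:conj} are proved in Section~\ref{sec:conj}, and Theorem~\ref{th:class} in Section~\ref{sec:colors}.

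\section{Chains: cores and initial conditions}\label{sec:cores}

Let $S=\{a,a+2,\ldots,b\}$ be admissible. We call $(L,a,b)$ a \emph{type}. Thus the types are the triples with $0\le a\le b\le L$, $a\equiv b\pmod2$ and $a+b\le L+1$.

\begin{definition}
A \emph{chain} of type $(L,a,b)$ is a finite sequence of \emph{points} $(\mu_i,u_i)\in\ZZ\times\{0,\ldots,L\}$ such that
\[
\mu_1-d_S(u_1)\in2\NN,\qquad \mu_i-\mu_{i-1}-|u_i-\bar u_{i-1}|\in2\NN\quad(i\ge2).
\]
We call $\mu_i$ the \emph{position} and $u_i$ the \emph{height}. Points of height $L$ are \emph{red}.
\end{definition}

The condition on the first point is equivalent to
\begin{equation}\label{eq:first}
\mu_1\equiv u_1-a\pmod2,\qquad \mu_1\ge\max(0,a-u_1,u_1-b).
\end{equation}

For $\lambda\in\Lambda_\ell(S)$, define the nonnegative integers
\[
\delta_1=\lambda_1-1-d_S(u_1),\qquad \delta_i=\lambda_i-\lambda_{i-1}-1-|u_i-\bar u_{i-1}|\quad(i\ge2).
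\]
Let $\varepsilon_i\in\{0,1\}$ be the residue of $\delta_i$ modulo $2$, and put
\begin{equation}\label{eq:core}
\mu_i=\lambda_i-i-(\varepsilon_1+\cdots+\varepsilon_i).
\end{equation}
The sequence of points $(\mu_i,u_i)$ is the \emph{core} of $\lambda$.

\begin{lemma}\label{le:core}
The partitions in $\Lambda_\ell(S)$ with $n$ parts correspond bijectively to pairs consisting of a chain of type $(L,a,b)$ with $n$ points and a vector $\varepsilon\in\{0,1\}^n$. Moreover,
\[
|\lambda|=\binom{n+1}{2}+\sum_i(n+1-i)\varepsilon_i+\sum_i\mu_i.
\]
\end{lemma}

\begin{proof}
For the core, the quantities required to lie in $2\NN$ are the $\delta_i-\varepsilon_i$. Conversely, any chain and any $\varepsilon$ determine $\lambda$ through \eqref{eq:core}. Summing \eqref{eq:core} over $i$ gives the size.
\end{proof}

\begin{lemma}\label{le:interval}
Let $I$, $S_0$ and $S_1$ be as in Theorem~\ref{th:main}. Then $S_0$ and $S_1$ are admissible. The set of nonempty partitions in $\Lambda_\ell(I)$ is the disjoint union, over $\nu\in\{0,1\}$, of the sets of nonempty partitions in $\Lambda_\ell(S_\nu)$ with $\varepsilon_1=0$.
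\end{lemma}

\begin{proof}
We have $\min S_\nu+\max S_\nu\le\min I+\max I+1\le\ell$. Also $d_I(u)\le d_{S_\nu}(u)\le d_I(u)+1$ and $d_{S_\nu}(u)\equiv u+\nu\pmod 2$. Hence $\lambda_1-1-d_{S_\nu}(u_1)$ is even for exactly one $\nu$. For that $\nu$, it is nonnegative if and only if $\lambda_1>d_I(u_1)$.
\end{proof}

The next lemma extends the red--green switch of \cite[Section~7.1]{Che}.

\begin{lemma}\label{le:reflect}
For any nonempty set $S$ of colors, there is a bijection from $\Lambda_\ell(S)$ to $\Lambda_\ell(\{L-v:v\in S\})$ that changes only colors.
\end{lemma}

\begin{proof}
Replace $u_i$ by $L-u_i$ up to and including the first part of color $0$ or $L$, or throughout if there is no such part. This map is an involution. It reflects the initial condition and preserves the gap conditions up to that part. The later gap conditions are unaffected because $\bar0=\bar L$.
\end{proof}

\section{Chains: peaks and marks}\label{sec:peaks}

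Fix a type $(L,a,b)$ with $L\ge2$. Since $2a\le L+1$, we have $a<L$.

Cut a chain into \emph{blocks} after each of its red points. The last block has no red point and may be empty. Each block has a \emph{base} $(x_0,u_0)$ and a parameter $b_0$. For the first block, the base is $(0,a)$ and $b_0=b$. For a later block, $x_0$ is the position of the red point just before it, and $u_0=b_0=0$.

By \eqref{eq:first} and the triangle inequality, the chain conditions are equivalent to two requirements on each block. Every point $(x,u)$ satisfies
\begin{equation}\label{eq:region}
x-x_0\equiv u-u_0\pmod2,\qquad x-x_0\ge\max(0,u_0-u,u-b_0),
\end{equation}
and $x'-x\ge|u'-u|$ whenever $(x,u)$ precedes $(x',u')$.

The \emph{tent} of a point $(x,u)$ is the function $t\mapsto u-|t-x|$ on $\ZZ$. Let $f(t)\in\{0,1\}$ be the residue of $u_0+t-x_0$ modulo $2$. The \emph{hull} $h$ of a block is the pointwise maximum of $f$, the tent of the base, and the tents of the points of the block. All these functions have the same parity at each $t$ and move by $\pm1$ at each step. Hence the graph of $h$ is a lattice path with steps $\pm1$. We need four properties of it.

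\smallskip
(H1) \emph{Every point of the block lies on the graph of $h$.} The inequalities above say that no tent passes over the point, and $f$ does not by parity.

\smallskip
(H2) \emph{For $t\ge x_0$, the point $(t,h(t))$ satisfies \eqref{eq:region}. Also $0\le h(t)\le L$, with $h(t)=L$ only at the red point of the block.} Indeed, $h$ dominates the tent of the base. Each tent is at most $b_0+t-x_0$, and so is $f(t)$, since this bound is nonnegative and has the parity of $f(t)$. The last claim holds because $f\le1<L$ and $u_0<L$.

\smallskip
At a local maximum of $h$ of height at least $2$, the value of $h$ is that of some tent. This tent has its apex there, since otherwise it would exceed $h$ at a neighboring integer. So every such local maximum other than the base is a point of the block. We call its first occurrence in the block a \emph{peak}. By (H1) and (H2), every red point is a peak.

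\smallskip
(H3) \emph{The hull is unchanged if only the peaks are kept.} If $h(t)\le1$, then $h(t)=f(t)$. Otherwise, walk uphill from $t$ to a local maximum. This is the base or a peak, and its tent takes the value $h(t)$ at $t$.

\smallskip
(H4) \emph{The peaks of a block satisfy
\begin{equation}\label{eq:strict}
u\ge2,\qquad x-x_0>u_0-u,\qquad x'-x>|u'-u|
\end{equation}
whenever $(x,u)$ is a peak and $(x',u')$ is a later one. Conversely, if all points of a block satisfy \eqref{eq:strict}, then all are peaks.} Equality in the second inequality would make $(x,u)$ the base or give $h(x-1)=u+1$. Equality in the third would make $h$ monotone on $[x,x']$, so that the lower point is not a local maximum. For the converse, consider a point $(x,u)$. Every function defining $h$, other than the tent of this point, is less than $u$ at $x$, and hence at most $u-2$ by parity. So $h(x\pm1)=u-1$. The point is not the base, by the second inequality.

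\smallskip
Now define
\begin{equation}\label{eq:next}
(a',b',e)=\begin{cases}
(a,b-2,0),&a<b,\\
(a-1,a-1,1),&a=b>0,\\
(0,0,2),&a=b=0.
\end{cases}
\end{equation}
Using $a<L$, one sees that $(L-2,a',b')$ is a type. In each case $a'+e\equiv a\pmod2$, and for $u\ge0$,
\begin{equation}\label{eq:max}
\max(0,a-u,u+2-b)=e+\max(0,a'-u,u-b').
\end{equation}

\begin{lemma}\label{le:peel}
Let $L\ge2$. Given a chain of type $(L,a,b)$ with peaks $(x_1,v_1),\ldots,(x_N,v_N)$, form the multiset $M$ of positions of its other points and the sequence
\begin{equation}\label{eq:shift}
\bigl(x_i-2(i-1)-e,\ v_i-2\bigr),\qquad 1\le i\le N.
\end{equation}
This is a bijection onto the pairs consisting of a finite multiset of elements of $\NN$ and a chain of type $(L-2,a',b')$.
\end{lemma}

\begin{proof}
The sequence $P$ of peaks contains all red points. It is therefore a chain whose blocks have the same bases as before, and it satisfies \eqref{eq:strict} in each block. We first show that any chain $P$ satisfying \eqref{eq:strict}, together with any $M$, comes from exactly one chain.

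By (H3), $P$ determines all the hulls. Give each block the interval $[x_0,x_\sfR)$, where $x_\sfR$ is the position of its red point, or $\infty$ for the last block. These intervals partition $\NN$. A nonred point $(x,u)$ lies in the interval of its block, since $x_\sfR-x\ge L-u>0$. By (H1), an element $t$ of $M$ can therefore only represent the point $(t,h(t))$ of the block whose interval contains $t$.

Insert these points in order of position, placing them after any point of $P$ with the same position. By (H2), they satisfy \eqref{eq:region} and are not red. Since $h$ has steps $\pm1$, the result is a chain, and the new tents lie weakly under $h$. Thus the hulls are unchanged, and by (H4) the peaks are exactly the points of $P$.

It remains to describe the possible $P$. By \eqref{eq:region}, \eqref{eq:strict} and parity, they are the sequences with $2\le v_i\le L$ such that
\begin{align*}
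x_i-x_{i-1}-2-|v_i-v_{i-1}|&\in2\NN&&\text{if }v_{i-1}<L,\\
x_i-x_{i-1}-2-(v_i-2)&\in2\NN&&\text{if }v_{i-1}=L,
\end{align*}
and such that $x_1\equiv v_1-a\pmod2$ and $x_1\ge\max(0,a+2-v_1,v_1-b)$. The other inequalities follow from these by the triangle inequality. The two displayed conditions are the conditions on consecutive points of \eqref{eq:shift} in a chain with red height $L-2$. By \eqref{eq:max}, the conditions on $x_1$ are \eqref{eq:first} for the type $(L-2,a',b')$.
\end{proof}

The recursion ends as follows.

\begin{lemma}\label{le:base}
For $L\le1$, a chain is determined by its multiset of positions. This can be any finite multiset of elements of $\NN$ if $L=1$, and of $2\NN$ if $L=0$.
\end{lemma}

\begin{proof}
The case $L=0$ is immediate. For $L=1$, parity determines the heights one after another. Each quantity required to lie in $2\NN$ is then even and at least $-1$.
\end{proof}

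\begin{definition}\label{def:marks}
Let $S$ be admissible and $\lambda\in\Lambda_\ell(S)$. Starting from the core of $\lambda$, apply Lemma~\ref{le:peel} for $J=\lfloor L/2\rfloor$ rounds. Let $j_i\in\{0,\ldots,J\}$ be the number of rounds in which the $i$th point is a peak. The \emph{mark} of $\lambda_i$ is the number $c_i\in\{2j_i,2j_i+1\}$ with $c_i\equiv\mu_i+a\pmod2$. For an interval $I$ as in Theorem~\ref{th:main}, marks are taken with respect to the set $S_\nu$ given by Lemma~\ref{le:interval}.
\end{definition}

Let $e_j$ be the value of $e$ in round $j$. By \eqref{eq:next}, the sum $e_1+\cdots+e_j$ is the number $E_j$ of \eqref{eq:E}. After $j\le j_i$ rounds, the $i$th point has position
\begin{equation}\label{eq:pos}
\mu_i^{(j)}=\mu_i-E_j-2\sum_{t<i}\min(j_t,j).
\end{equation}
Suppose that $L$ is even. The final type is then $(0,0,0)$, so $E_J\equiv a\pmod2$ and all final positions are even. Hence $j_i=J$ gives $c_i=L$, and this happens exactly for the red parts. Also $\mu_i+a\equiv u_i\pmod2$. In particular, $c_i=u_i$ when $\ell=3$.

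\begin{example*}
Take $\ell=5$, $S=\{0\}$ and $\lambda=1_0+4_2+6_3+7_3+9_2+14_4+16_1$. Here $\varepsilon=0$, and the core is
\[
(0,0),\ (2,2),\ (3,3),\ (3,3),\ (4,2),\ (8,4),\ (9,1).
\]
The peaks are the first $(3,3)$ and $(8,4)$. They become $(1,1)$ and $(4,2)$, of which only the latter is a peak in the second round. The marks are $0,0,3,1,0,4,1$.
\end{example*}

\section{Generating functions}\label{sec:GF}

For $n\in\NN$ and $k\in\ZZ$, we let $\qbinom{n+k}{n}_q$ be the generating function, by sum, for multisets of $n$ integers from $[0,k]$. This is the usual Gaussian polynomial for $k\ge0$. For $k<0$ it equals $\chi(n=0)$.

\begin{theorem}\label{th:finite}
Let $S$ be admissible and $K\in\NN$. Summing over the $\lambda\in\Lambda_\ell(S)$ with all parts at most $K$, we have
\begin{multline}\label{eq:finite}
\sum_\lambda z^{\sum_i\varepsilon_i}q^{|\lambda|}\prod_iy_{c_i}\\
=\sum_{\bn\in\NN^\ell}\sum_{t=0}^{N_0}z^tq^{Q(\bn)+\binom{t+1}{2}}\qbinom{N_0}{t}_q\prod_{c=0}^L(y_cq^{\beta_c})^{n_c}\qbinom{n_c+k_c}{n_c}_{q^2},
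\end{multline}
where
\[
k_c=\left\lfloor\frac{K+1-N_0-t-\beta_c}{2}\right\rfloor-\sum_{r=1}^{\lfloor c/2\rfloor}(N_r-1).
\]
\end{theorem}

\begin{proof}
Fix the number $n_c$ of parts with each mark $c$, and fix $t=\sum_i\varepsilon_i$. After $j$ rounds, the chain has $N_j$ points. By Lemmas~\ref{le:peel} and~\ref{le:base}, the core is encoded by the multisets $\{\mu_i^{(j)}:j_i=j\}$ for $0\le j\le J$. These are arbitrary, except that the last consists of even numbers when $L$ is even.

Split each multiset by parity. By \eqref{eq:pos} and the definition of $\beta_c$, the parts of mark $c$ give an arbitrary multiset of $n_c$ numbers of the form
\begin{equation}\label{eq:free}
\beta_c-1-E_{\lfloor c/2\rfloor}+2\rho,\qquad\rho\in\NN.
\end{equation}
In round $j$, the shift \eqref{eq:shift} lowers the sum of the positions by $2\binom{N_j}{2}+e_jN_j$. Since $\sum_je_jN_j=\sum_cE_{\lfloor c/2\rfloor}n_c$, Lemma~\ref{le:core} gives
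\begin{equation}\label{eq:size}
|\lambda|=Q(\bn)+\sum_c\beta_cn_c+\sum_i(N_0+1-i)\varepsilon_i+2\sum\rho,
\end{equation}
where the last sum runs over all the numbers \eqref{eq:free}. The choices of $\varepsilon$ contribute $q^{\binom{t+1}{2}}\qbinom{N_0}{t}_q$.

To impose the bound, put
\[
K_j=K-N_0-t-E_j-2\sum_{r=1}^j(N_r-1).
\]
By \eqref{eq:core}, all parts are at most $K$ if and only if all positions in the core are at most $K_0$. In round $j$, the last peak is shifted by $K_{j-1}-K_j$. Hence the peaks have positions at most $K_{j-1}$ if and only if the new chain has positions at most $K_j$. The bound therefore says exactly that each number \eqref{eq:free} is at most $K_{\lfloor c/2\rfloor}$, that is, $\rho\le k_c$. Summing over the $\rho$'s gives \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Use \eqref{eq:size} with no bound on the parts. The vectors $\varepsilon$ contribute $(-q;q)_{N_0}$, and the $\rho$'s of mark $c$ contribute $1/(q^2;q^2)_{n_c}$. This proves \eqref{eq:main1}. For $N_0\ge1$, the restriction $\varepsilon_1=0$ removes the factor $1+q^{N_0}$. So Lemma~\ref{le:interval} gives the terms of \eqref{eq:main2} with $\bn\ne0$. The term $\bn=0$ equals $1$ and counts the empty partition.
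\end{proof}

Let us recover Chern's theorem. For $\ell=3$, formula \eqref{eq:main1} gives
\begin{gather*}
\GF_{\{0\}}=\mathcal T(y_\sfR q^3,y_\sfG q,y_\sfB q^2),\qquad
\GF_{\{1\}}=\mathcal T(y_\sfR q^2,y_\sfG q^2,y_\sfB q),\\
\GF_{\{0,2\}}=\mathcal T(y_\sfR q,y_\sfG q,y_\sfB q^2).
\end{gather*}
The first two are among his four identities. The set $\Lambda_3(\{0,1\})$ consists of $\Lambda_3(\{1\})$ and the partitions starting with $1_\sfG$. Likewise, $\Lambda_3(\{0,1,2\})$ consists of $\Lambda_3(\{0,2\})$ and the partitions starting with $1_\sfB$. Deleting that first part and lowering the others by $1$ leaves an arbitrary member of $\Lambda_3(\{0\})$ or $\Lambda_3(\{1\})$, respectively. This yields his other two identities:
\begin{align*}
\GF_{\{0,1\}}&=\mathcal T(y_\sfR q^2,y_\sfG q^2,y_\sfB q)+y_\sfG q\,\mathcal T(y_\sfR q^4,y_\sfG q^2,y_\sfB q^3),\\
\GF_{\{0,1,2\}}&=\mathcal T(y_\sfR q,y_\sfG q,y_\sfB q^2)+y_\sfB q\,\mathcal T(y_\sfR q^3,y_\sfG q^3,y_\sfB q^2).
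\end{align*}

\section{Russell's conjecture and the product identities}\label{sec:conj}

We use the $q$-binomial theorem \cite[eq.~(3.3.6)]{And} in the form
\begin{equation}\label{eq:qbin}
\sum_{k=B}^{A}\frac{x^kq^{\binom k2}}{(q;q)_{A-k}(q;q)_{k-B}}=\frac{x^Bq^{\binom B2}(-xq^B;q)_{A-B}}{(q;q)_{A-B}}.
\end{equation}
We also use its limit $A\to\infty$, and the identity
\begin{equation}\label{eq:merge}
\sum_{i+k=N}\frac{q^k}{(q^2;q^2)_i(q^2;q^2)_k}=\frac1{(q;q)_N},
\end{equation}
which compares the coefficients of $x^N$ in $1/(x,xq;q^2)_\infty=1/(x;q)_\infty$.

The following formula has independent parameters and contains Theorem~\ref{th:conj}.

\begin{proposition}\label{pr:transform}
Let $m=\lfloor\ell/2\rfloor$, $0\le a\le m$ and $\eta_j=\chi(j>a)$. Put $y_c=x_0x_1\cdots x_{\lfloor c/2\rfloor}$, and put $x_m=0$ if $\ell$ is even. Then, with $M_{m+1}=0$,
\begin{multline}\label{eq:transform}
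\GF_{I_a}=\sum_{M_1\ge\cdots\ge M_m\ge0}(-x_0q^{M_1+1};q)_\infty\\
\times\prod_{j=1}^m\frac{x_{j-1}^{M_j}q^{M_j^2+\eta_jM_j}(-x_jq^{M_{j+1}+1};q)_{M_j-M_{j+1}}}{(q;q)_{M_j-M_{j+1}}}.
\end{multline}
\end{proposition}

\begin{proof}
For $S=\{a\}$, we have $e_j=1+\eta_j$. For $j<m$ we have $\{\beta_{2j},\beta_{2j+1}\}=\{E_j+1,E_j+2\}$, and for odd $\ell$ we have $\beta_{2m}=E_m+1$. Sum $T_S(\bn)$ over the $\bn$ with given $N_0,\ldots,N_m$. By \eqref{eq:merge}, the result is
\[
\frac{x_0^{N_0}q^{\binom{N_0+1}{2}}(-q;q)_{N_0}}{(q^2;q^2)_{N_m}}\prod_{j=1}^m\frac{x_j^{N_j}q^{N_j^2+\eta_jN_j}}{(q;q)_{N_{j-1}-N_j}}.
\]
For even $\ell$, the convention $x_m=0$ enforces $N_m=0$. For $S=\{a-1\}$ we get the same expression times $q^{N_a}$. By Theorem~\ref{th:main}, $\GF_{I_a}$ is thus the sum of this expression times $(1+q^{N_a})/(1+q^{N_0})$. This includes $a=0$, where the quotient is $1$.

Next, by telescoping,
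\[
\frac{(-q;q)_{N_0}}{(-q;q)_{N_m}}\cdot\frac{1+q^{N_a}}{1+q^{N_0}}=\prod_{j=1}^m(-q^{N_j+\eta_j};q)_{N_{j-1}-N_j}.
\]
Write $N_j^2=\binom{N_j}{2}+\binom{N_j+1}{2}$. Expand the $j$th factor by \eqref{eq:qbin} with $(A,B,x)=(N_{j-1},N_j,q^{\eta_j})$, calling the new index $M_j$. We obtain
\begin{equation}\label{eq:interlace}
\GF_{I_a}=\sum\frac{\prod_{j=0}^mx_j^{N_j}q^{\binom{N_j+1}{2}}}{(q;q)_{N_m}}\prod_{j=1}^m\frac{q^{\binom{M_j}{2}+\eta_jM_j}}{(q;q)_{N_{j-1}-M_j}(q;q)_{M_j-N_j}},
\end{equation}
summed over $N_0\ge M_1\ge N_1\ge\cdots\ge M_m\ge N_m\ge0$. Now sum over each $N_j$ by \eqref{eq:qbin} with $(A,B,x)=(M_j,M_{j+1},x_jq)$, using the limiting form for $j=0$. This gives \eqref{eq:transform}.
\end{proof}

When the free parameters $x_j$ equal $1$, the sum \eqref{eq:interlace} is the one studied by Andrews~\cite{And10} and by Kim and Yee~\cite{KY}; compare \cite[Theorem~13]{KR}. Its evaluation as a product is thus known, although we rederive it below.

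\begin{proof}[Proof of Theorem~\ref{th:conj}]
Set every free parameter $x_j$ equal to $y$, so that $\prod_iy_{c_i}=y^{w(\lambda)}$. The Pochhammer symbols in the numerator of \eqref{eq:transform} then telescope. Their product is $(-yq;q)_\infty$ if $\ell$ is odd, and $(-yq^{M_m+1};q)_\infty$ if $\ell$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
The reflection $u\mapsto L-u$ takes $I_a$ to $I_{\ell-a}$, and the right side of \eqref{eq:product} is invariant under $a\mapsto\ell-a$. By Lemma~\ref{le:reflect}, we may assume $a\le m$. The case $\ell=1$ is immediate. For $\ell\ge2$, the Andrews--Gordon identities~\cite{And74} and their even-modulus analogs due to Bressoud~\cite{Bre1} state that
\begin{multline*}
\sum_{M_1\ge\cdots\ge M_m\ge0}\frac{q^{M_1^2+\cdots+M_m^2+M_{a+1}+\cdots+M_m}}{(q;q)_{M_1-M_2}\cdots(q;q)_{M_{m-1}-M_m}(q^r;q^r)_{M_m}}\\
=\frac{(q^{a+1},q^{\ell+1-a},q^{\ell+2};q^{\ell+2})_\infty}{(q;q)_\infty},
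\end{multline*}
where $r=1$ for odd $\ell$ and $r=2$ for even $\ell$. Now put $y=1$ in Theorem~\ref{th:conj}.
\end{proof}

\section{Marks as colors}\label{sec:colors}

We first describe the partitions obtained by using marks as colors, and then show that no gap matrix describes them when $\ell\ge4$.

\subsection{Conditions on all pairs of parts}

Let $S$ be admissible. Consider any partition $\lambda$ with colors $c_i\in\{0,\ldots,L\}$, and put $j_i=\lfloor c_i/2\rfloor$. Starting from $\lambda_0=\mu_0=0$, define integers $\mu_i$ by
\begin{equation}\label{eq:recover}
\mu_i\equiv a+c_i\pmod2,\qquad(\lambda_i-\lambda_{i-1})-(\mu_i-\mu_{i-1})\in\{1,2\}.
\end{equation}
Let $\Gamma_\ell(S)$ consist of the partitions for which
\begin{align}
\mu_p&\ge E_{j_p}+2\sum_{t<p}\min(j_t,j_p)&&\text{for all }p,\label{eq:G1}\\
\mu_r-\mu_p&\ge\chi(j_p<j_r)+2\sum_{p\le t<r}\min(j_t,j_p,j_r)&&\text{for all }p<r.\label{eq:G2}
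\end{align}

\begin{proposition}\label{pr:recolor}
Replacing each color by its mark is a bijection from $\Lambda_\ell(S)$ to $\Gamma_\ell(S)$. Hence \eqref{eq:main1} is the color-counting series of $\Gamma_\ell(S)$, and $\Gamma_3(S)=\Lambda_3(S)$.
\end{proposition}

\begin{proof}
By \eqref{eq:core} and Definition~\ref{def:marks}, the rule \eqref{eq:recover} recovers the positions of the core, and hence $\varepsilon$, from the parts and their marks. By \eqref{eq:pos}, these data determine the multisets that encode the core. So the map is injective.

In the notation of \eqref{eq:pos}, condition \eqref{eq:G1} says that $\mu_p^{(j_p)}\ge0$. Condition \eqref{eq:G2} says that $\mu_r^{(j)}-\mu_p^{(j)}\ge\chi(j_p<j_r)$ for $j=\min(j_p,j_r)$. Both are necessary, since in every chain the positions are nonnegative and weakly increasing, and a peak precedes all other points with its position.

Conversely, assume both conditions. By Lemma~\ref{le:base}, the numbers $\mu_i^{(J)}$ with $j_i=J$ are the positions of a chain; for even $L$, they are even by \eqref{eq:recover}. Now invert Lemma~\ref{le:peel} for $j=J-1,\ldots,0$, each time with the multiset $\{\mu_i^{(j)}:j_i=j\}$. By \eqref{eq:G2}, the points are inserted in the given order. We arrive at a core with the prescribed positions and marks.
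\end{proof}

\subsection{Conditions on consecutive parts}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Put $H(u,v)=g(u,v)+s(u)-s(v)$. For a word $\omega=\omega_1\cdots\omega_n$ over $C$, put $H(\omega)=\sum_{i<n}(n-i)H(\omega_i,\omega_{i+1})$. The smallest partition with color sequence $\omega$ has size
\[
ns(\omega_1)+\sum_{i<n}(n-i)g(\omega_i,\omega_{i+1})=\sum_is(\omega_i)+H(\omega).
\]
All partitions with this color sequence are generated by $q$ to this power, divided by $(q;q)_n$. Comparing the terms with $n=1$ shows that \eqref{eq:shape} forces $\gamma=s$. Hence \eqref{eq:shape} is equivalent to $\gamma=s$ together with
\begin{equation}\label{eq:words}
\sum_\omega q^{H(\omega)}=q^{A(\bn)}\frac{(q^d;q^d)_n}{\prod_u(q^d;q^d)_{n_u}}\qquad\text{for all }\bn.
\end{equation}
Here $\omega$ runs over the words with $n_u$ letters $u$, and $A(\bn)$ is the quadratic exponent in \eqref{eq:shape}.

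\smallskip
\emph{Sufficiency.} Assume \eqref{eq:gap}, so that $H=\kappa+dH_0$ with $H_0(u,v)=\chi(v\prec u\text{ or }u=v\in F)$. Consider the sequences $(x_i,\omega_i)\in\NN\times C$ with $x_{i+1}-x_i\ge H_0(\omega_i,\omega_{i+1})$. They are precisely the lexicographically sorted multisets in $\NN\times C$ in which no element with color in $F$ is repeated. Count them with weight $p^{\sum x_i}$, first by color sequence and then one color at a time. This gives
\[
\frac{1}{(p;p)_n}\sum_\omega p^{H_0(\omega)}=\prod_u\frac{p^{\chi(u\in F)\binom{n_u}{2}}}{(p;p)_{n_u}}.
\]
Taking $p=q^d$ and multiplying by $q^{\kappa\binom n2}(q^d;q^d)_n$ yields \eqref{eq:words} with the stated $A$.

\smallskip
\emph{Necessity.} Assume \eqref{eq:words}. The case $n=2$ gives $H(u,u)=A_{uu}$ and, for $u\ne v$,
\[
H(u,v)=A_{uv}+d\,t_{uv},\qquad\{t_{uv},t_{vu}\}=\{0,1\}.
\]
Write $D(\omega)=(H(\omega)-A(\bn))/d$.

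For $u\ne v$, put $x=(A_{uu}-A_{uv})/d$. On the words $uuv$, $uvu$ and $vuu$, the values of $D$ are $x+t_{uv}$, $1+t_{uv}-x$ and $2-2t_{uv}$. They must be $0,1,2$ in some order. For either value of $t_{uv}$, this forces
\begin{equation}\label{eq:diag}
A_{uu}-A_{uv}\in\{0,d\}.
\end{equation}

Next take three distinct colors. By \eqref{eq:diag}, any two of their three off-diagonal entries differ by $0$ or $\pm d$. So we may name the colors $1,2,3$ in such a way that $A_{13}=A_{23}$ and $A_{12}=A_{13}+\sigma d$, with $\sigma\in\{0,\pm1\}$. Then
\begin{align*}
D(123)&=\sigma+2t_{12}+t_{23},&D(132)&=-\sigma+2t_{13}+t_{32},&D(312)&=2t_{31}+t_{12},\\
D(213)&=\sigma+2t_{21}+t_{13},&D(231)&=-\sigma+2t_{23}+t_{31},&D(321)&=2t_{32}+t_{21}.
\end{align*}
By \eqref{eq:words}, these are $0,1,1,2,2,3$ in some order.

Suppose $\sigma=1$. By the symmetry between colors $1$ and $2$, we may assume $t_{12}=1$. Then $D(123)\le3$ gives $t_{23}=0$, and $D(231)\ge0$ gives $t_{31}=1$. But now $D(132)=D(231)=0$, a contradiction. Replacing $\sigma$ by $-\sigma$ and each $t_{uv}$ by $1-t_{uv}$ replaces $D$ by $3-D$, so $\sigma=-1$ is impossible too.

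Thus $\sigma=0$ for every triple, and all off-diagonal entries of $A$ have a common value $\kappa$. If $t_{12}=t_{23}=t_{31}$, then $D$ takes only the values $0$ and $3$, which is again impossible. Hence declaring $v\prec u$ when $t_{uv}=1$ defines a total order. By \eqref{eq:diag}, formula \eqref{eq:gap} holds with $F=\{u:A_{uu}=\kappa+d\}$. If there is only one color, take $\kappa=A_{uu}$ and $F=\varnothing$.
\end{proof}

\begin{corollary}
Let $\ell\ge4$. The sum \eqref{eq:main1} is not the color-counting series of any $\Lambda(g,s)$. Moreover, the color-counting series of $\Lambda_\ell(S)$ is not of the form \eqref{eq:shape} for any $S$ and $d$.
\end{corollary}

\begin{proof}
The sum \eqref{eq:main1} has the form \eqref{eq:shape} with $d=2$, $A_{01}=1$ and $A_{23}=3$. Theorem~\ref{th:class} requires these two entries to be equal. For the second claim, \eqref{eq:gap} makes $g(u,v)+g(v,u)$ the same for all $u\ne v$. For \eqref{eq:def}, this quantity is $4$ for the colors $0,1$ and $6$ for the colors $0,2$.
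\end{proof}

\end{document}
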